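\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\NS}{{\rm NS}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\head}[1]{\vspace{0.15cm}\noindent\underline{#1}:}

\begin{document}

\title{Transverse Spin Asymmetries and the Angular Momentum\\
of Quarks and Gluons without a GPD Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what can be learned about generalized parton distributions (GPDs) from the transverse target spin asymmetry in hard electroproduction of a neutral vector meson. Working at leading twist and leading order in $\alpha_s$, with gluons included and without a parametrization, we derive a necessary and sufficient condition for two sets of GPDs to give the same asymmetry. Under mild regularity and non-degeneracy conditions, the exact asymmetry at small skewedness, in an arbitrarily short interval of $Q^2$, fixes the GPDs $H$ and $E$ entering the reaction up to at most three real numbers at each momentum transfer. Generically only their common normalization remains free. The ambiguity drops out of the angular momentum sum rule, so that the $\rho^0$ and $\omega$ asymmetries alone determine $J^u$, $J^d$, $J^s$ and $J^g$. No cross section, phase, parton density or meson distribution amplitude is needed as input. Adding the cross section also fixes the distribution amplitude.
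\end{abstract}

\section{INTRODUCTION}

In QCD the spin of the nucleon is shared among quarks and gluons according to the sum rule \cite{Ji}
\begin{equation}
\frac12=\sum_q J^q+J^g\,,\qquad
2J^q=\int_{-1}^1dx\,x\,\bigl[H^q(x,\xi,t)+E^q(x,\xi,t)\bigr]_{t=0}\,.
\end{equation}
The generalized parton distribution (GPD) $E$ is invisible in inclusive scattering. One needs reactions in which the nucleon recoils, such as
\begin{equation}
\gamma^*_L+p\to V_L+p\,,\qquad V=\rho^0,\ \omega,\ \phi\,,
\label{reac}
\end{equation}
whose amplitudes factorize at large photon virtuality $Q^2$ into GPDs, a hard kernel and the distribution amplitude (DA) of the meson \cite{CFS}.

Goeke, Polyakov and Vanderhaeghen \cite{GPV} singled out the transverse target spin asymmetry of these reactions as a key observable. Its numerator is linear in $E$, while the DA and the strong coupling cancel at leading order (LO). They built a parametrization in which $J^u$ and $J^d$ are free parameters and showed that the asymmetry is sensitive to them. Gluons and next-to-leading order (NLO) corrections were studied later \cite{ENVY,DK}, more detailed models were developed \cite{GK}, and the asymmetry was measured \cite{exp}. The step from the asymmetry to $J^q$ has, however, always gone through a model for $E$.

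Does the asymmetry itself contain the angular momenta? There are three reasons for doubt.
\begin{itemize}
\item The amplitudes are integrals over $x$. Freund argued that their $Q^2$ dependence allows one to undo the integration \cite{Freund}. On the other hand, there are ``shadow'' GPDs which are invisible at one scale and nearly so after evolution \cite{shadow}. How far evolution exposes them has been studied numerically \cite{Moffat,Cloet}. In particular, Ref.~\cite{Cloet} finds that exact NLO Compton form factors fix $H$ within a finite basis, up to an ambiguity in the D-term. These works treat a linear problem, in which the complex amplitudes are already known.
\item With a polarized target alone, helicity flip and non-flip amplitudes can be rotated into each other at each kinematic point without changing any observable \cite{recoil}.
\item The asymmetry is a single real ratio built from two complex amplitudes. Their common size and phase are lost at every value of $\xi$ and $Q^2$.
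\end{itemize}

We show here that the angular momenta are nevertheless uniquely determined, and we identify the freedom which remains in the GPDs. To our knowledge no uniqueness result of this kind has been available for the asymmetry. The use of analyticity to recover phases is familiar from phase shift analysis \cite{BB}, and the idea of exploiting evolution is that of Ref.~\cite{Freund}. The new elements are a growth bound which follows from the equality of two asymmetries, and an arithmetic property of the anomalous dimensions which reduces the nonlinear problem to linear algebra.

As in Ref.~\cite{GPV}, we treat meson production at leading twist and LO. The result concerns exact data and does not include an error estimate.

Section~\ref{sec2} contains the definitions and the statement of the result, which is derived in Sec.~\ref{sec3}. In Sec.~\ref{sec4} we apply it to the angular momenta, the D-term and the meson DA. Section~\ref{sec5} lists the relevant observables and the open problems.

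\section{GPDs AND THE TRANSVERSE SPIN ASYMMETRY}
\label{sec2}

\subsection{Definitions, double distributions and evolution}

We take three flavors, fix $t<0$, and write $F$ for either $H$ or $E$. Only $C$-even GPDs enter the reactions (\ref{reac}). Hence $F^q$ denotes the part of the quark GPD which is odd in $x$. The gluon GPD is even in $x$, and we normalize it by $H^g(x,0,0)=\frac12|x|\,g(|x|)$. The index $p$ runs over $u,d,s,g$. Unless indicated, GPDs refer to an input scale $\mu_0$ below the measured values of $Q$.

We require two regularity properties.
\begin{itemize}
\item[(R1)] The GPDs are given by double distributions \cite{DD} and a D-term \cite{PW},
\begin{equation}
F^p(x,\xi)=\int_{|\alpha|+|\beta|\le1}\!\!d\beta\,d\alpha\,
\delta(x-\beta-\alpha\xi)\,f^p(\beta,\alpha)
\pm\theta(\xi-|x|)
\begin{cases}D^q(x/\xi)\,,\\ \xi D^g(x/\xi)\,,\end{cases}
\label{dd}
\end{equation}
with the upper sign for $H$ and the lower one for $E$. The $f^p$ are even in $\alpha$, and odd (quarks) or even (gluons) in $\beta$. The functions $\beta f^q$, $f^g$ and $D^p$ are integrable.
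\item[(R2)] For each $0<\xi<1$, both $\partial_xF^p$ and $(x^2-\xi^2)\,\partial_x^2F^p$ are integrable functions of $x$.
\end{itemize}
These conditions allow Regge growth at small $\beta$, as well as the cusps at $x=\pm\xi$ of the usual models. No functional form is assumed.

Let $R_n^{d}(y)=C_n^{d}(y)/C_n^{d}(1)$ be the normalized Gegenbauer polynomials. For odd $j$ the conformal moments are
\begin{equation}
F_j^q=\xi^j\int_{-1}^1dx\,R_j^{3/2}(x/\xi)\,F^q\,,\qquad
F_j^g=\xi^{j-1}\int_{-1}^1dx\,R_{j-1}^{5/2}(x/\xi)\,F^g\,.
\end{equation}
They are even polynomials in $\xi$ of degree at most $j+1$. The highest power comes from the D-term and cancels in $H+E$. In particular
\begin{equation}
H_1^p=A^p+C^p\xi^2\,,\qquad E_1^p=B^p-C^p\xi^2\,,\qquad 2J^p(t)=A^p+B^p\,.
\end{equation}
The sums over all partons are called $A$, $B$, $C$ and $J$. Conservation of momentum and angular momentum gives $A(0)=1$ and $B(0)=0$.

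In terms of the evolution length $Y=\int_{\mu_0^2}^{Q^2}d\ln\mu^2\,\alpha_s(\mu)/4\pi$, the vector $F_j=(F_j^p)$ evolves into $e^{-Y\Gamma_j}F_j$, see e.g.\ \cite{Diehl}. In our normalization the nonzero entries of $\Gamma_j$ are, for each flavor,
\begin{align}
\gamma_j\equiv\gamma_j^{qq}&=\frac{16}{3}S_{j+1}-4-\frac{8}{3(j+1)(j+2)}\,,&
\gamma_j^{qg}&=-\frac{\eta_j}{2}\,,\nonumber\\
\gamma_j^{gg}&=12S_{j+1}-9-\frac{12}{j(j+1)}-\frac{12}{(j+2)(j+3)}\,,&
\gamma_j^{gq}&=-\frac{32\,\eta_j}{3j(j+3)}\,,
\label{gam}
\end{align}
where $S_n=\sum_{k=1}^n1/k$ and $\eta_j=1+2/[(j+1)(j+2)]$.

\subsection{The asymmetry}

Up to a common factor, the LO amplitudes $\cF={\cal H},{\cal E}$ are \cite{Diehl,DV}
\begin{equation}
\cF=\int_{-1}^1dx\,
\frac{x\sum_qc_qF^q(x,\xi;Q^2)+\frac34\,c\,F^g(x,\xi;Q^2)}
{(\xi-x-i0)(\xi+x-i0)}\,,\qquad c=\sum_qc_q\,.
\label{amp}
\end{equation}
Here $(c_u,c_d,c_s)$ is $(2,1,0)$ for $\rho^0$, $(2,-1,0)$ for $\omega$, and $(0,0,1)$ for $\phi$. Each channel thus involves three combinations:
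\begin{equation}
F^{\NS}=\sum_q\Bigl(c_q-\frac c3\Bigr)F^q\,,\qquad F^\Sigma=\sum_qF^q\,,\qquad F^g\,.
\end{equation}
We introduce
\begin{equation}
\tau=-\frac{t}{4m_N^2}\,,\qquad
\kappa=\frac{|\Delta_\perp|}{2m_N}=\sqrt{\tau-(1+\tau)\xi^2}\,,
\end{equation}
so that the physical values of $\xi$ are those with $\kappa^2>0$, and
\begin{equation}
a={\cal H}-\tau{\cal E}\,,\qquad b={\cal H}+{\cal E}\,,\qquad M_\pm=a\pm i\kappa b\,.
\end{equation}
The asymmetry of Ref.~\cite{GPV} can then be written as
\begin{equation}
\cA=-\frac{4\kappa}{\pi}\,
\frac{{\rm Im}({\cal H}{\cal E}^*)}{|{\cal H}|^2+\tau|{\cal E}|^2-\xi^2|{\cal H}+{\cal E}|^2}
=-\frac2\pi\,\frac{|M_+|^2-|M_-|^2}{|M_+|^2+|M_-|^2}\,.
\label{asy}
\end{equation}
Throughout, a prime labels a second set of GPDs. The equality $\cA'=\cA$ means
\begin{equation}
|M'_+M_-|^2=|M'_-M_+|^2\,.
\label{equal}
\end{equation}

\subsection{What the asymmetry determines}
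\label{statement}

The amplitudes $M_+$ and $M_-$ are obtained by inserting into Eq.~(\ref{amp}) the complex distribution
\begin{equation}
T^p(x,\xi)=(1+i\kappa)H^p(x,\xi)+(i\kappa-\tau)E^p(x,\xi)
\end{equation}
and its conjugate, respectively. The conformal moments of $T^p$ are $P_j^p(i\kappa)$, where
\begin{equation}
P_j^p(z)=\Bigl[(1+z)H_j^p+(z-\tau)E_j^p\Bigr]_{\xi^2=(\tau+z^2)/(1+\tau)}\,.
\label{Pj}
\end{equation}
The polynomiality conditions for $H$ and $E$ say precisely that $P_j^p$ is a real polynomial of degree at most $j+1$. Its even part gives $H_j^p-\tau E_j^p$, and its odd part gives $H_j^p+E_j^p$. The conserved total moment is
\begin{equation}
P(z)=\sum_pP_1^p(z)=A-\tau B+\tau C+2Jz+Cz^2\,.
\label{P}
\end{equation}

\head{Main result} {\em Consider one of the channels (\ref{reac}) at fixed $t<0$, and two sets of GPDs obeying (R1) and (R2), with $J(t)\ne0$ and $J'(t)\ne0$. For the first set assume that
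\begin{itemize}
\item[(N1)] the asymmetry does not vanish identically in $\xi$ and $Q^2$;
\item[(N2)] $H^{\NS}(x,0,t)$ and $E^{\NS}(x,0,t)$ do not both vanish identically in $x$.
\end{itemize}
Then the following statements are equivalent.
\begin{itemize}
\item[(I)] There is a $\xi_1>0$ such that, for every $0<\xi<\xi_1$, one has $\cA'=\cA$ on some interval of $Q^2$. The interval may depend on $\xi$.
\item[(II)] For $p=\NS,\Sigma,g$, all $x$ and all physical $\xi$,
\begin{equation}
\frac{T'^p(x,\xi)}{P'(i\kappa)}=\frac{T^p(x,\xi)}{P(i\kappa)}\,,
\qquad\mbox{that is,}\qquad
\frac{P'^p_j(z)}{P'(z)}=\frac{P^p_j(z)}{P(z)}\quad\mbox{for all odd }j\,.
\label{main}
\end{equation}
\end{itemize}}

The two forms of Eq.~(\ref{main}) are equivalent because a function on $[-1,1]$ is fixed by its polynomial moments. The denominators do not vanish, since ${\rm Im}\,P(i\kappa)=2J\kappa$.

That (II) implies (I) is immediate. Evolution and the convolution (\ref{amp}) are linear operations at fixed $\xi$. Hence $T'^p=ZT^p$, with $Z$ independent of $x$ and $p$, gives $M'_+=ZM_+$ and $M'_-=Z^*M_-$ at all $Q^2$. The next section proves that (I) implies (II).

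\section{THE ASYMMETRY AT LARGE EVOLUTION LENGTH}
\label{sec3}

We continue Eq.~(\ref{equal}) analytically to large $Y$ and expand in exponentials $e^{-\lambda Y}$. This is a mathematical device and requires no data at large $Q^2$. The argument rests on a mismatch of growth rates in the variable $\nu=1/\xi$. The moment $j$ enters with $\lambda\sim\ln j$ and with a polynomial in $\nu$ of degree $j+1$. Equal asymmetries, however, only allow degrees of order $\lambda$ in a certain combination of the two sets. The cancellations which this requires will force Eq.~(\ref{main}).

\subsection{Analytic properties of the amplitudes}
\label{analytic}

We use the standard conformal representation of the evolved amplitude \cite{MB}, with the evolution operator acting on the hard kernel:
\begin{equation}
\cF=\int_{-1}^1dx\,\Bigl[\nu\sum_qK^q(\nu x,Y)\,F^q(x,\xi)+\nu^2K^g(\nu x,Y)\,F^g(x,\xi)\Bigr]_{\nu=1/\xi+i0}\,.
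\label{ampK}
\end{equation}
The kernels are the analytic continuations, from $-1<y<1$, of
\begin{equation}
K^q=\sum_{j\ \rm odd}W_j^q\,R_j^{3/2}(y)\,,\qquad
K^g=\sum_{j\ \rm odd}W_j^g\,R_{j-1}^{5/2}(y)\,,\qquad
W_j=\Bigl(j+\frac32\Bigr)\,v\,e^{-Y\Gamma_j}\,,
\label{K}
\end{equation}
with the row vector $v=(c_u,c_d,c_s,\frac38c)$. At $Y=0$ these are the Gegenbauer expansions of $c_q\,y/(1-y^2)$ and $\frac34c/(1-y^2)$.

For complex $j$ with ${\rm Re}\,j\ge1$, the matrix $\Gamma_j$ is analytic and differs from ${\rm diag}(\frac{16}3,\frac{16}3,\frac{16}3,12)\ln|j|$ by a bounded matrix. The norm of a matrix exponential is at most the exponential of the largest eigenvalue of the Hermitian part of the exponent. Therefore, with a constant $k_0$,
\begin{equation}
|W_j|\le{\rm const}\cdot|j|^{\,1-\frac{16}{3}{\rm Re}\,Y}\,e^{k_0|Y|}\,,\qquad{\rm Re}\,Y\ge0\,.
\label{Wbound}
\end{equation}

\head{Summation of the series} By the cut plane we mean the complex plane cut along $(-\infty,-1]$ and $[1,\infty)$. Let $h(j)$ be analytic and $O(|j|^{-1-\epsilon})$ for ${\rm Re}\,j\ge1$, and let $R_j$ stand for $R_j^{3/2}$ or $R_{j-1}^{5/2}$. Then $\sum_{j\,\rm odd}h(j)R_j(y)$ continues analytically to the cut plane and has continuous boundary values. For half-integer $j_*\ge\frac32$ the continued remainder obeys
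\begin{equation}
\Bigl|\sum_{j>j_*,\ \rm odd}h(j)R_j(y)\Bigr|\le(1+2|y|)^{j_*}\int_{-\infty}^\infty d\rho\,|h(j_*+i\rho)|\,.
\label{rem}
\end{equation}
To see this, we start from Lindel\"of's integral \cite{Lind}
\begin{equation}
\Psi(\zeta)=\sum_{j>j_*}h(j)\,\zeta^j=\frac i2\int_{j_*-i\infty}^{j_*+i\infty}dj\,h(j)\,\frac{(-\zeta)^j}{\sin\pi j}\,.
\end{equation}
On the contour $|(-\zeta)^j/\sin\pi j|\le2|\zeta|^{j_*}$. Thus $\Psi$ is analytic off $[1,\infty)$, continuous up to either side of this cut, and bounded by $|\zeta|^{j_*}\int d\rho\,|h|$. Its odd part selects the odd $j$, and in the gluon case we divide by $\zeta$.

By Laplace's formula, $R_n^{d}(y)$ is the average of $\zeta^n$ over $\zeta=y+\sqrt{y^2-1}\cos\varphi$, $0\le\varphi\le\pi$, with the positive weight $\sin^{2d-1}\varphi$. These points satisfy $|\zeta|\le1+2|y|$ and fill the segment from $\zeta_0=y+\sqrt{y^2-1}$ to $1/\zeta_0$. For $y$ in the cut plane, $\zeta_0$ is not real, and the segment meets the real axis only at $2\,{\rm Re}\,\zeta_0/(1+|\zeta_0|^2)\in(-1,1)$. Averaging over $\varphi$ therefore gives the continuation and the bound (\ref{rem}).

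\head{Analyticity in $Y$} Let $\widetilde K^q$ and $\widetilde K^g$ be the series (\ref{K}) with $W_j$ divided by $(j+1)(j+2)$ and by $j(j+3)$, respectively. By Eqs.~(\ref{Wbound}) and (\ref{rem}), they are continuous in $y$ up to the cuts and analytic in $Y$ for ${\rm Re}\,Y>0$. The Gegenbauer equation gives
\begin{equation}
K^q=-\partial_y^2\bigl[(1-y^2)\widetilde K^q\bigr]\,,\qquad
K^g=-\partial_y^2\bigl[(1-y^2)\widetilde K^g\bigr]+2\,\partial_y\bigl[y\widetilde K^g\bigr]\,,
\end{equation}
which also specifies the meaning of the series (\ref{K}) at small $Y$. In Eq.~(\ref{ampK}) we move the derivatives onto the GPDs. The resulting integrals converge absolutely by (R2). Hence, at fixed $\xi$, the amplitudes are analytic for ${\rm Re}\,Y>0$. Statement (I) thus implies Eq.~(\ref{equal}) for all $\xi<\xi_1$ and {\em all} $Y>0$.

\head{Expansion at large $Y$} For $Y\ge1$ the bound (\ref{rem}) applies directly to $K^q$ and $K^g$. It also applies to $\partial_yK^q$, because $\partial_yR_j^{3/2}=\frac14j(j+3)R_{j-1}^{5/2}$. Inserting Eq.~(\ref{dd}) into Eq.~(\ref{ampK}) yields
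\begin{align}
\cF(\nu,Y)={}&\nu\sum_q\int_{\beta>0}d\beta\,d\alpha\,f^q\,\bigl[K^q(\alpha+\beta\nu)-K^q(\alpha-\beta\nu)\bigr]\nonumber\\
&+\nu^2\int d\beta\,d\alpha\,f^g\,K^g(\alpha+\beta\nu)\pm\sum_p\int_{-1}^1d\alpha\,D^p(\alpha)K^p(\alpha)\,.
\end{align}
The square bracket is $2\beta\nu$ times an average of $\partial_yK^q$, so all integrals converge by (R1). It follows that $\cF$ is analytic in the cut $\nu$ plane and has continuous boundary values. For $-1<\nu<1$ it is given by the convergent series
\begin{equation}
\cF=\sum_{j\ \rm odd}\Bigl(j+\frac32\Bigr)\nu^{j+1}\,v\,e^{-Y\Gamma_j}F_j
=\sum_{\lambda\in\Lambda}\cF_\lambda(\nu)\,e^{-\lambda Y}\,.
\label{series}
\end{equation}
Here $\Lambda$ is the set of eigenvalues of all the $\Gamma_j$, and the terms are summed in order of increasing $j$. If $\lambda$ belongs to $\Gamma_j$ we call $j$ its index. The coefficient $\cF_\lambda$ is then a real even polynomial of degree at most $j+1$. In particular, $\cF$ is even in $\nu$ and $\cF(\nu^*)=\cF(\nu)^*$.

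Elsewhere in the cut plane the series is asymptotic. By Eq.~(\ref{Wbound}), the integral in Eq.~(\ref{rem}) is at most ${\rm const}\cdot e^{k_0Y}j_*^{-16(Y-1)/3}$ for all three kernels. Taking $j_*$ large, we find for every $\lambda_*$ an $n_*$ such that
\begin{equation}
\Bigl|\cF(\nu,Y)-\sum_{\lambda<\lambda_*}\cF_\lambda(\nu)\,e^{-\lambda Y}\Bigr|
\le{\rm const}\cdot(1+|\nu|)^{n_*}\,e^{-\lambda_*Y}\,.
\label{uniform}
\end{equation}
This holds for all $Y\ge1$ and all $\nu$, including both sides of the cuts.

\subsection{Arithmetic properties of the anomalous dimensions}
\label{arith}

The matrix $\Gamma_j$ has the non-singlet eigenvalue $\gamma_j$ and two singlet eigenvalues $\gamma_j^\pm$. For $j=1$ one has $\gamma_1^-=0$, $\gamma_1=32/9$ and $\gamma_1^+=50/9$. For $j\ge3$, Eq.~(\ref{gam}) gives $\gamma_j^{gg}-\gamma_j>7$ and $0<3\gamma_j^{qg}\gamma_j^{gq}<20/[j(j+3)]$. Therefore
\begin{equation}
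0<\gamma_j-\gamma_j^-=\gamma_j^+-\gamma_j^{gg}<\frac{3}{j(j+3)}\,.
\label{close}
\end{equation}

We now use the primes in the denominator of $S_{j+1}$, as in the classical proof that harmonic sums are not integers \cite{Theis}. For a prime $\ell$, call a number $\ell$-integral if it is a root of a monic polynomial whose coefficients are rational with denominators prime to $\ell$. Such numbers form a ring. A rational number belongs to this ring only if its denominator is prime to $\ell$. A fixed algebraic number is $\ell$-integral for all sufficiently large $\ell$.

For a prime $\ell\ge5$ and an eigenvalue $\lambda$ of index $j$ we have
\begin{equation}
\lambda\ \mbox{is $\ell$-integral if}\ \ \ell>j+3\,,\qquad
\lambda\ \mbox{is not $\ell$-integral if}\ \ \frac{j+3}{2}<\ell<j\,.
\label{prime}
\end{equation}
In the first case no denominator in $\Gamma_j$ contains $\ell$. In the second case only the term $1/\ell$ in $S_{j+1}$ does. Then $\ell\,\Gamma_j\equiv{\rm diag}(\frac{16}3,\frac{16}3,\frac{16}3,12)$ modulo $\ell$, so that $\det(\ell\,\Gamma_j)/\ell$ is not $\ell$-integral. This number is $\lambda$ times three eigenvalues of $\ell\,\Gamma_j$, and the latter are $\ell$-integral. Hence $\lambda$ is not.

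\head{Absence of degeneracies} The numbers $\gamma_j$ and $\gamma_j^\pm$ with odd $j$ are all different. Indeed, Eqs.~(\ref{gam}) and (\ref{close}) show that
\[
\gamma_1^-<\gamma_1<\gamma_1^+<\gamma_3^-<\gamma_3<\gamma_5^-<\gamma_5<\dots\,,
\]
and that $\gamma_j^+$ increases with $j$. It remains to exclude that some $\gamma_j^+$ with $j\ge3$ equals $\gamma_k$ or $\gamma_k^-$. This would require $\gamma_k>\gamma_j^{gg}$. Since $\gamma_{13}<13.4$, $\gamma_3^{gg}=14.6$ and $\gamma_{2j+1}<\gamma_j+4$, one would have $k\ge15$ and $k\ge2j+3$.

For $n\ge17$ the interval $(n/2,n]$ contains at least three primes \cite{Ram}. With $n=k+3$, at most two of them are $\ge k$. There is thus a prime with $j+3\le(k+3)/2<\ell<k$. By Eq.~(\ref{prime}), exactly one of the two eigenvalues is $\ell$-integral, so they differ.

\head{Sums of anomalous dimensions} Let $\Lambda^*$ be the set of finite sums of elements of $\Lambda$. It has finitely many points in any bounded interval. We claim that for each $\delta\in\Lambda^*$, and all sufficiently large odd $j$, every decomposition
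\begin{equation}
\gamma_j+\delta=\lambda_1+\dots+\lambda_n\,,\qquad\lambda_i\in\Lambda\,,
\label{decomp}
\end{equation}
contains $\gamma_j$ exactly once.

It cannot occur twice once $\gamma_j>\delta$. Suppose that, for infinitely many $j$, there is a decomposition without $\gamma_j$. Let $\lambda$ be a term with the largest index, and call this index $k$.

For large $j$ we must have $k\ge0.9\,j$. Otherwise the prime number theorem supplies a prime between $0.9\,j+3$ and $j$, for which $\delta$ and all $\lambda_i$ are $\ell$-integral while $\gamma_j$ is not. Now $\gamma_j$ and $\gamma_j^-$ both behave as $\frac{16}{3}\ln j+{\rm const}+o(1)$, with the same constant. Hence $\lambda\ge\gamma_k^->\gamma_j-1$, and the other terms add up to less than $\delta+1$.

Their sum therefore takes finitely many values. Along a subsequence, $\lambda-\gamma_j$ equals a fixed algebraic number $\delta_0\ne0$. Since $\gamma_k^+-\gamma_j\to\infty$, the term $\lambda$ is $\gamma_k$ or $\gamma_k^-$, and so $k/j\to e^{3\delta_0/16}\ne1$. The prime number theorem then gives arbitrarily large primes which satisfy the first condition in Eq.~(\ref{prime}) for the smaller of $j,k$ and the second condition for the larger. For these primes $\delta_0$ is not $\ell$-integral, a contradiction. This proves the claim.

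\head{Linearization} Regard $X=(a,b,a',b')$ as a vector of formal series (\ref{series}), and let $[\,\cdot\,]_\delta$ denote the coefficient of $e^{-\delta Y}$. Formal series with exponents in $\Lambda^*$ and coefficients in a field can be multiplied and have no zero divisors. They can be inverted if their constant term is nonzero. We write
\[
X_j=[X]_{\gamma_j}
\]
for the vector of polynomials in $\nu$ which carries the $j$-th non-singlet moments.

Let $\Phi$ be a polynomial in $X$, or a power series in $X-[X]_0$, with coefficients depending only on $\nu$. By the property just proved, each product contributing at the exponent $\gamma_j+\delta$ contains exactly one component of $X_j$. Hence
\begin{equation}
\bigl[\Phi(X)\bigr]_{\gamma_j+\delta}=\bigl[X_j\cdot\nabla\Phi(X)\bigr]_\delta
\qquad\mbox{for fixed $\delta$ and all large odd $j$}\,.
\label{lin}
\end{equation}

\subsection{A growth bound from equal asymmetries}

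The function $\kappa=\sqrt{\tau-(1+\tau)/\nu^2}$ is even and analytic around $\nu=\infty$. The constant terms of $M_\pm$ come from the conserved moment and read
\begin{equation}
M_{\pm0}=\tfrac{9}{10}\,c\,\nu^2P(\pm i\kappa)\,.
\label{lead}
\end{equation}
Since $J\ne0$, we have $P(\pm i\sqrt\tau)\ne0$, and likewise for $P'$. Choose $r>1/\xi_1$ so large that $\kappa$ is analytic and $|M_{\pm0}|,|M'_{\pm0}|\ge1$ for $|\nu|\ge r$.

We apply Eq.~(\ref{uniform}) with $\lambda_*=\gamma_1$ and fix $0<\varepsilon<\gamma_1/n_*$. As $Y\to\infty$, the ratios $M_\pm/M_{\pm0}$ and $M'_\pm/M'_{\pm0}$ tend to one, uniformly in the cut annulus $r\le|\nu|\le e^{\varepsilon Y}$. For large $Y$ we can therefore define there, with principal logarithms,
\begin{equation}
L=\ln\frac{M'_+}{M'_{+0}}-\ln\frac{M'_-}{M'_{-0}}-\ln\frac{M_+}{M_{+0}}+\ln\frac{M_-}{M_{-0}}\,,\qquad|L|\le1\,.
\end{equation}

On the positive cut $M_\pm(\nu-i0)=M_\mp(\nu+i0)^*$ and $M_{\pm0}=M_{\mp0}^*$. It follows that
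\begin{equation}
L(\nu+i0)-L(\nu-i0)=2\,{\rm Re}\,L(\nu+i0)=\ln\Bigl|\frac{M'_+M_-}{M'_-M_+}\Bigr|^2=0\,,
\end{equation}
where the last step is Eq.~(\ref{equal}). The same holds on the negative cut because $L$ is even. By Morera's theorem, $L$ is analytic in the whole annulus. Cauchy's estimate then shows that its Laurent coefficient of $\nu^n$, $n>0$, is at most $e^{-\varepsilon nY}$ in modulus.

We can also compute this coefficient on the fixed circle $|\nu|=2r$. There Eq.~(\ref{uniform}) gives a uniform asymptotic expansion $L\sim\sum_{\delta\in\Lambda^*}[L]_\delta\,e^{-\delta Y}$. Each $[L]_\delta$ is analytic for $|\nu|\ge r$, with at most a pole at infinity. Comparing the two results, we see that $[L]_\delta$ contains no power $\nu^n$ with $\varepsilon n>\delta$:
\begin{equation}
[L]_\delta=O\bigl(\nu^{\delta/\varepsilon}\bigr)\qquad\mbox{for }\nu\to\infty\,.
\label{growth}
\end{equation}

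\subsection{Proportionality of the two sets of GPDs}

Let $\mathbb R(\nu)$ be the field of real rational functions, which contains $\kappa^2$. For $w=(w_1,\dots,w_4)\in\mathbb R(\nu)^4$ define
\begin{equation}
\sigma=a^2+\kappa^2b^2\,,\quad U=aw_2-bw_1\,,\quad V=aw_1+\kappa^2bw_2\,,\quad N=w_1^2+\kappa^2w_2^2\,.
\end{equation}
The primed quantities are built in the same way from $a',b',w_3,w_4$. Differentiating $L$ gives
\begin{equation}
w\cdot\nabla L=2i\kappa\,\Theta(w)\,,\qquad\Theta(w)=\frac{U'}{\sigma'}-\frac U\sigma\,.
\end{equation}
Equations (\ref{lin}) and (\ref{growth}) imply, for fixed $\delta$ and large $j$,
\begin{equation}
[\Theta(X_j)]_\delta=O\bigl(\nu^{(\gamma_j+\delta)/\varepsilon}\bigr)\,.
\label{slow}
\end{equation}
The power on the right grows only like $\ln j$.

\head{An exact relation} The coefficients $[\Theta(w)]_\delta$ are linear forms on $\mathbb R(\nu)^4$. At most four of them, at exponents $\delta_i$, span all the others. Take $j_0\ge3$ so large that Eq.~(\ref{slow}) holds for these $\delta_i$ and all $j\ge j_0$. We also require that the $\mathbb R(\nu)$-span ${\cal V}$ of the $X_j$ with $j\ge j_0$ does not shrink when $j_0$ is raised. This is possible because its dimension is at most four.

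After multiplication by a fixed common denominator, the $[\Theta(X_j)]_{\delta_i}$ are real polynomials of degree $O(\ln j)$. Consider a combination $w$ of the $X_j$ with $j_0\le j\le j_1$ and real constant coefficients. The equation $\Theta(w)=0$ then imposes only $O(\ln j_1)$ linear conditions on these coefficients.

Call an odd $j$ active if $\int dx\,x^jF^{\NS}(x,0,t)\ne0$ for $F=H$ or $F=E$. The number of active $j\le j_1$ is not $O(\ln j_1)$. If it were, the sum of $1/j$ over the inactive $j$ would diverge. By M\"untz's theorem \cite{Rudin}, the corresponding powers $x^{j-1}$ would approximate uniformly every continuous function on $[0,1]$ which vanishes at $x=0$. The integrable functions $xH^{\NS}(x,0,t)$ and $xE^{\NS}(x,0,t)$ would then vanish, contrary to (N2).

For a suitable $j_1$ there are thus more active $j$ than conditions. We obtain a nontrivial combination $w\in{\cal V}$ of active $X_j$ with $\Theta(w)=0$, that is,
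\begin{equation}
U\sigma'=U'\sigma\,.
\label{id0}
\end{equation}
For active $j$ the pair formed by the first two components of $X_j$ has degree exactly $j+1$. Hence $(w_1,w_2)\ne0$. Since $\kappa^2>0$ at large real $\nu$, also $N\ne0$.

\head{Differentiating the relation} Let $\Phi$ be any polynomial over $\mathbb R(\nu)$ with $\Phi(X)=0$. By Eq.~(\ref{lin}), $[X_j\cdot\nabla\Phi(X)]_\delta=0$ for each $\delta$ and all large $j$. These $X_j$ span ${\cal V}$, so $w\cdot\nabla\Phi(X)=0$. Every polynomial identity may therefore be differentiated along $w$.

Under this derivative $U\to0$, $\sigma\to2V$ and $V\to N$, and likewise for the primed quantities. Differentiating Eq.~(\ref{id0}) once and twice, we find
\begin{equation}
UV'=U'V\,,\qquad UN'=U'N\,.
\label{id1}
\end{equation}

The series $U$ is not zero. Otherwise the convergent expansion (\ref{series}) would give $aw_2=bw_1$ for $-1<\nu<1$ and $Y\ge1$, and by continuation also on the cut. As $w_1$ and $w_2$ are real there, ${\rm Im}(ab^*)$ would vanish for $Y\ge1$, and hence for all $Y>0$. This contradicts (N1).

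Equation (\ref{id0}) now gives $U'\ne0$, and Eq.~(\ref{id1}) gives $N'\ne0$, $U'/N'=U/N$ and $V'/N'=V/N$. Since
\[
\frac{M_+}{w_1+i\kappa w_2}=\frac{V-i\kappa U}{N}\,,
\]
and similarly for $M'_+$, we conclude that, coefficient by coefficient,
\begin{equation}
M'_+=Z\,M_+\,,\qquad Z=\frac{w_3+i\kappa w_4}{w_1+i\kappa w_2}=\frac{P'(i\kappa)}{P(i\kappa)}\,.
\label{Z}
\end{equation}
The last equality follows from the constant term (\ref{lead}).

\head{Separation of quarks and gluons} As the exponents are not degenerate, Eq.~(\ref{Z}) holds for each eigenvalue separately. At $\lambda=\gamma_j$ it states that $P'^{\NS}_j=ZP_j^{\NS}$.

At $\lambda=\gamma_j^\pm$ the amplitude contains the component of $(P_j^\Sigma,P_j^g)$ along the eigenvector $(-\frac32\eta_j,\ \gamma_j^\pm-\gamma_j)$, with the weight
\[
c\,\Bigl[-\frac{\eta_j}{2}+\frac38\bigl(\gamma_j^\pm-\gamma_j\bigr)\Bigr]\,.
\]
The bracket is negative for $\gamma_j^-$. For $\gamma_j^+$ it equals $1/12$ if $j=1$ and exceeds $2$ if $j\ge3$. Both components therefore enter, and $P'^\Sigma_j=ZP_j^\Sigma$, $P'^g_j=ZP_j^g$. These relations hold for infinitely many values of $z=i\kappa$, and thus identically in $z$. This is Eq.~(\ref{main}), and the proof is complete.

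\section{NUCLEON STRUCTURE FROM THE ASYMMETRY}
\label{sec4}

In this section the conditions of Sec.~\ref{statement} are understood to hold in each channel and at each $t$ used. A quantity is called determined if it has the same value for all sets of GPDs which reproduce the data in the sense of statement (I).

\subsection{Quark and gluon contributions to the proton spin}

The point $z=i\sqrt\tau$ corresponds to $\xi=0$. There Eq.~(\ref{Pj}) factorizes as $P_j^p=(1+i\sqrt\tau)(H_j^p+i\sqrt\tau E_j^p)$. Equation (\ref{main}) with $j=1$ thus shows that the asymmetry determines
\begin{equation}
\varrho^p(t)=\frac{A^p+i\sqrt\tau B^p}{A+i\sqrt\tau B}
=\frac{A^pA+\tau B^pB+i\sqrt\tau\,(B^pA-A^pB)}{A^2+\tau B^2}\,.
\end{equation}
Let the asymmetry be known along a sequence $t\to0$, and let the form factors be continuous at $t=0$. From $A(0)=1$ and $B(0)=0$ we obtain
\begin{equation}
A^p(0)=\lim_{t\to0}{\rm Re}\,\varrho^p\,,\qquad
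J^p=\frac12\lim_{t\to0}\Bigl[{\rm Re}\,\varrho^p+\frac{{\rm Im}\,\varrho^p}{\sqrt\tau}\Bigr]\,.
\label{Jp}
\end{equation}
Near $t=0$ the condition $J(t)\ne0$ holds automatically.

The $\rho^0$ asymmetry alone therefore determines $J^g$, $J^u+J^d+J^s$ and $J^u-J^s$. The $\omega$ asymmetry adds $5J^u-4J^d-J^s$. These four combinations are linearly independent, so {\em the two asymmetries determine $J^u$, $J^d$, $J^s$ and $J^g$}. The $\phi$ channel, which gives $J^u+J^d-2J^s$, can replace the $\omega$.

The same argument applies to every odd $j$ for which the moments are continuous at $t=0$. It then determines the full $x$ dependence of the $C$-even forward limits of $H$ and $E$. The latter is the function which had to be modeled in Refs.~\cite{GPV,ENVY,GK}.

\subsection{The remaining ambiguity and the D-term}
\label{amb}

By Eq.~(\ref{main}), at fixed $t$ the only freedom lies in the polynomial (\ref{P}). Once the three total form factors $A(t)$, $B(t)$ and $C(t)$ are given, $H^p$ and $E^p$ are fixed for all $x$ and $\xi$.

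Polynomiality usually reduces this freedom further. Let $G(z)$ be the greatest common divisor of all the $P_j^p$ with $p=\NS,\Sigma,g$. It divides $P$ and so has degree at most two. All the $ZP_j^p$ are polynomials only if $ZG$ is a polynomial. If $G$ is constant and some $P_j^p$ has the full degree $j+1$, then $Z$ must be a real constant.

It suffices for this that $C^\Sigma(t)\ne0$ and that $P_1^\Sigma$ and $P_1^g$ have no common root. In this generic case
\begin{equation}
H'^p=Z(t)\,H^p\,,\qquad E'^p=Z(t)\,E^p\,.
\label{generic}
\end{equation}
No ratio of cross sections could fix more. In particular, $D^p(x/\xi,t)/J(t)$ is then determined. In principle the D-term need not be supplied by a separate measurement, as was proposed in Ref.~\cite{GPV}.

The role of the degree condition is seen for GPDs without a D-term. Then every $P_j^p$ has degree at most $j$, and one may take $Z=1+gz$ with real $g=g(t)$. Explicitly,
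\begin{equation}
H'=H+g\,\bigl[\xi^2(H+E)-\tau E\bigr]\,,\qquad
E'=E+g\,\bigl[H-\xi^2(H+E)\bigr]\,.
\end{equation}
Applied to all partons, this transformation preserves support and polynomiality and commutes with evolution. It leaves the leading twist asymmetries unchanged to all orders in $\alpha_s$, because $H$ and $E$ have the same hard kernels. The sum rule $B'(0)=0$ requires $g(0)=0$, in agreement with Eq.~(\ref{Jp}).

\subsection{Cross section and the meson distribution amplitude}

Apart from known factors, the LO cross section is \cite{GPV,Diehl}
\begin{equation}
\frac{d\sigma_L}{dt}\propto I(Y)^2\,\bigl(|M_+|^2+|M_-|^2\bigr)\,,\qquad
I(Y)=1+\sum_{k=2,4,\dots}\varphi_k\,e^{-\gamma_kY}\,.
\end{equation}
Here the $\varphi_k$ are the Gegenbauer coefficients of the DA, and we assume $\sum|\varphi_k|<\infty$.

Suppose that two sets of GPDs and DAs give the same asymmetry and the same cross section in the region of statement (I). Then $|Z|^2I'(Y)^2=I(Y)^2$ on an interval of $Y$, and by analyticity for all $Y>0$. The limit $Y\to\infty$ gives $|Z|=1$ and $I'=I$. Since the $\gamma_k$ increase strictly, $\varphi'_k=\varphi_k$ for all $k$.

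The whole DA is thus determined together with the GPDs. In the generic case (\ref{generic}) only an overall sign of the GPDs is left, and at small $-t$ it is fixed by $A(t)>0$.

\section{CONCLUSIONS, PERSPECTIVES AND KEY OBSERVABLES}
\label{sec5}

We have shown that the connection between transverse spin asymmetries and parton angular momenta, found in Ref.~\cite{GPV} within a parametrization, holds at LO without one. The information content of the observables is as follows.
\begin{itemize}
\item \underline{Asymmetry for one neutral vector meson at fixed $t$} (Secs.~\ref{statement} and \ref{amb}). It determines the non-singlet, singlet and gluon GPDs $H$ and $E$ up to at most three numbers, and generically up to one.
\item \underline{Asymmetries for $\rho^0$ and $\omega$ as $t\to0$} (Eq.~(\ref{Jp})). They determine $J^u$, $J^d$, $J^s$ and $J^g$, using a proton target only.
\item \underline{Asymmetry and longitudinal cross section}. Together they also determine the meson DA and, generically, the normalization of the GPDs.
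\end{itemize}

Several questions remain open.
\begin{itemize}
\item We have proved uniqueness, but not stability. The proof uses analytic continuation in $Q^2$, and the nearly invisible GPDs of Ref.~\cite{shadow} indicate that the inversion is badly conditioned. An analysis of real data will still need prior information.
\item Statement (I) involves all $\xi$ below some $\xi_1$. If the amplitudes of both sets are real-analytic in $\xi$, agreement on any open region of $(\xi,Q^2)$ implies (I). We do not know whether such a region suffices without this assumption.
\item Beyond LO the DA no longer cancels in the asymmetry. Higher orders, power corrections and heavy flavor thresholds are not covered by our derivation, nor are charged and pseudoscalar mesons.
\end{itemize}

\end{document}
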